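\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}
\let\le\leqslant
\let\ge\geqslant

\title{Sparse graphs with few independent subgraphs of large treewidth have logarithmic treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subgraphs are independent if they are disjoint and no edge joins them. Bonamy et al.\ proved that an $n$-vertex graph with no $K_{t,t}$ subgraph and no $k$ independent cycles has a feedback vertex set of size $O_{k,t}(\log n)$. We extend this from cycles to subgraphs of treewidth at least $w$, for every $w$, and we replace $n$ by the maximum degree $\Delta$. If a graph has no $K_{t,t}$ subgraph and no $k$ independent subgraphs of treewidth at least $w$, then deleting
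\[
O\bigl(kw\min\{k,\,w/\log w\}\log\Delta\bigr)+(kw)^{O(t^4)}
\]
vertices brings its treewidth below $w$. The coefficient of $\log\Delta$ is optimal up to a constant factor when $w$ is bounded, when $k$ is bounded, and when $k\ge w^3$.

For cycles, this lowers the coefficient of the logarithm from exponential in $k$ to the optimal $\Theta(k)$. It also follows that sparse graphs without $k$ independent long induced cycles have logarithmic treewidth, so that many NP-hard problems are polynomial time solvable on them.
\end{abstract}

\section{Introduction}

Two vertex sets, or two subgraphs, of a graph $G$ are \emph{independent} if they are disjoint and $G$ has no edge between them. For an integer $w\ge2$, let $\nu_w(G)$ be the maximum number of pairwise independent subgraphs of $G$ of treewidth at least $w$. Let $\tau_w(G)$ be the minimum size of a set $X$ with $\tw(G-X)<w$. Thus $\tau_2$ is the feedback vertex set number, and $\nu_2(G)<k$ says that $G$ is \emph{$\cO_k$-free}, that is, has no $k$ independent cycles. Logarithms are in base $2$ unless another base is shown.

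Bonamy, Bonnet, D\'epr\'es, Esperet, Geniet, Hilaire, Thomass\'e and Wesolek~\cite{BBD} proved that $n$-vertex $\cO_k$-free graphs with no $K_{t,t}$ subgraph satisfy $\tau_2(G)=O_{k,t}(\log n)$. Our main result covers all values of $w$.

\begin{theorem}\label{thm:main}
Let $k,w,t,\Delta\ge2$ be integers. If $G$ has maximum degree at most $\Delta$, has no $K_{t,t}$ subgraph, and satisfies $\nu_w(G)<k$, then
\[
\tau_w(G)\le 400\,kw\min\Bigl\{k,\frac{w}{\log w}\Bigr\}\log\Delta+(kw)^{O(t^4)}.
\]
\end{theorem}

As $\tw(G)<\tau_w(G)+w$, the treewidth obeys the same bound. For $d$-degenerate graphs, the second term can be replaced by $(dkw)^{O(1)}$ (Theorem~\ref{thm:deg}).

The proof in~\cite{BBD} is an induction on $k$ that loses a constant factor at every step, so its coefficient of $\log n$ is exponential in $k$. Setting $w=2$ above makes it linear.

\begin{corollary}\label{cor:cycles}
Every $\cO_k$-free graph of maximum degree at most $\Delta$ with no $K_{t,t}$ subgraph has a feedback vertex set of size $O(k\log\Delta)+k^{O(t^4)}$.
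\end{corollary}

We complement these bounds with three constructions. Let $\varphi=(1+\sqrt5)/2$.

\begin{theorem}\label{thm:lb}
Fix $k,w\ge2$. For infinitely many $n$, there is an $n$-vertex graph $G$ of each of the following kinds, where the constants in $\Omega(\cdot)$ are absolute.
\begin{enumerate}[label=(\alph*),nosep]
\item $G$ is $\cO_k$-free, has no $K_{3,3}$ subgraph, and $\tw(G)\ge(k-1-o(1))\log_\varphi n$.
\item $\nu_w(G)<k$, $G$ has no $K_{3,3}$ subgraph, and $\tau_w(G)=\Omega(kw\log n)$.
\item Provided $k\ge w^3$: $\nu_w(G)<k$, $G$ has no $K_{w+1,w+1}$ subgraph, and $\tau_w(G)=\Omega\bigl(\frac{kw^2}{\log w}\log n\bigr)$.
\end{enumerate}
\end{theorem}

Hence, among coefficients depending only on $k$ and $w$, the one in Theorem~\ref{thm:main} has the optimal order when $w$ is bounded, when $k$ is bounded, and when $k\ge w^3$. In particular, the natural guess $O(kw)$ is false. We do not determine the optimal order when $k$ is unbounded and smaller than $w^3$, and we have not optimized the additive term.

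The closest structural work is due to Chudnovsky, Hajebi and Spirkl~\cite{CHS}, following~\cite{ACHS}. They show that a graph of very large treewidth has two independent subgraphs of large treewidth, unless it contains a large clique, biclique or \emph{interrupted constellation} as an induced subgraph. The last outcome is a variant of the lower bound construction of~\cite{BBD}. Theorem~\ref{thm:main} is a quantitative counterpart of their result, for any number of subgraphs. It is also an induced analogue of the theorem of Chekuri and Chuzhoy~\cite{CC} on disjoint subgraphs of large treewidth.

In terms of the maximum degree, Korhonen~\cite{Kor} showed that graphs of bounded degree excluding a planar induced minor have bounded treewidth. The dependence on $\Delta$ is polynomial when a biclique is excluded~\cite{BHKM}. For $\cO_k$-free graphs, Ahn, Gollin, Huynh and Kwon~\cite{AGHK} obtained feedback vertex sets of size $O(\Delta k\log k)$, with no assumption on bicliques.

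\subsection*{Algorithmic motivations and consequences}

Logarithmic treewidth is what single-exponential dynamic programming needs in order to run in polynomial time. It is therefore natural to ask which sparse hereditary classes have it. After $\cO_k$-free graphs, the next candidates are the graphs with no $k$ independent induced cycles of length at least $\ell$. On these graphs, \textsc{Maximum Weight Independent Set} has a quasi-polynomial time approximation scheme~\cite{BCMPR}. They also have balanced separators dominated by $O(\ell k\log k)$ vertices~\cite{CMPRR}, which gives treewidth linear in $\Delta$. To our knowledge, no logarithmic bound was known in the sparse case for general $\ell$.

\begin{corollary}\label{cor:holes}
Let $G$ have maximum degree at most $\Delta$, no $K_{t,t}$ subgraph, and no $k$ independent induced cycles of length at least $\ell$. Then a set of $O_{\ell,t}(k\log\Delta)+O_{k,\ell,t}(1)$ vertices meets all induced cycles of length at least $\ell$, and $\tw(G)$ satisfies the same bound.
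\end{corollary}

Since our bounds are polynomial in $w$, they remain useful when $w$ grows with $n$. We use this for excluded disjoint unions and for graphs with large cliques.

\paragraph{Organization of the paper.}
Section~\ref{sec:lb} contains the constructions, and Section~\ref{sec:app} the applications. The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:prel} to~\ref{sec:proof}.

We do not use the cycle rank, on which~\cite{BBD} relies. Instead we fix a smallest set $M$ with $\tw(G-M)<w$, and look at how connected subsets of $G-M$ attach to $M$, one scale at a time (Section~\ref{sec:scales}). Each scale costs a bounded number of vertices of $M$. Once they are deleted, the graph compresses to a much smaller one, and this gives an inequality bounding $|M|$ in terms of itself. We run this scheme twice. The first run (Section~\ref{sec:crude}) gives a logarithmic bound with a polynomial coefficient. The second (Section~\ref{sec:proof}) applies that bound to the compressed graph and yields the stated coefficient.

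\section{Lower bound constructions}\label{sec:lb}

We prove Theorem~\ref{thm:lb}. The constructions are variations on the graphs of~\cite[Section 2]{BBD}, with many parallel paths as in the constellations of~\cite{CHS}.

Let $W$ be a word using every letter of an alphabet $\Sigma$, and let $\Gamma$ be a graph on $\Sigma$. The graph $G(W,\Gamma)$ consists of $\Gamma$ and $|\Sigma|$ disjoint paths on $|W|$ vertices, where the $x$-th vertex of each path is joined to the $x$-th letter of $W$. It has $|\Sigma|(|W|+1)$ vertices and the following properties.
\begin{itemize}
\item Contracting the paths gives a $K_{|\Sigma|,|\Sigma|}$ minor. So $\tw\ge|\Sigma|$ and $\tau_w\ge|\Sigma|-w$.
\item For $t\ge3$, every $K_{t,t}$ subgraph lies in $\Gamma$. Indeed, a path vertex has degree at most~$3$, and its two neighbors on the path have at most two common neighbors.
\item The \emph{trace} of a vertex set $A$ is the graph obtained from $\Gamma[A\cap\Sigma]$ by joining any two letters adjacent to the same component of $A\setminus\Sigma$. These components are paths, and the neighbors of each one in $A$ form a clique of the trace. So the treewidth of $A$ exceeds that of its trace by at most $2$.
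\end{itemize}
Below, $k$ and $w$ are fixed and $L$ tends to infinity. A word of length $m$ has $m+1$ \emph{gaps}, counting the two ends.

\paragraph{Proof of (a).}
Let $W_{-1}$ and $W_0$ be empty. Obtain $W_j$ from $W_{j-1}$ by inserting one letter $j$ somewhere in each gap of the subword $W_{j-2}$. The numbers $|W_j|+1$ satisfy the Fibonacci recurrence, so $|W_L|=\Theta(\varphi^L)$. In $W_L$, every gap of $W_i$ contains every letter $j$ with $i+2\le j\le L$.

Let $W$ be the concatenation of $k-1$ copies of $W_L$ on disjoint alphabets. On each alphabet, let $\Gamma$ be the path $1,2,\dots,L$. Then $G=G(W,\Gamma)$ has no $K_{3,3}$ subgraph, has $O_k(L\varphi^L)$ vertices, and has treewidth at least $(k-1)L$.

Suppose that a cycle $C$ meets one of the alphabets, and let $i$ be its largest letter there. As $\Gamma$ is a forest, $C$ leaves this alphabet through a path vertex, and follows the path up to a second vertex adjacent to a letter of $C$. That vertex either carries a letter at most $i$ of the same alphabet, or lies in another copy of $W_L$. In both cases $C$ crosses a whole gap of $W_i$. So every letter $j\ge i+2$ of this alphabet has a neighbor in $C$, and so does $i+1$. Hence two independent cycles never meet the same alphabet. Every cycle contains a letter, so $G$ is $\cO_k$-free.\qed

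\medskip
Since $\nu_w\le\nu_2$, part (a) implies (b) and (c) for bounded $w$. We may thus assume $w\ge22$.

\paragraph{Proof of (b).}
Let $q=\lfloor(w-1)/2\rfloor$. Give each nonzero integer $2^s(2y+1)$ the letter $(s,y\bmod q)$, of \emph{level} $s$. The integers with a given letter of level $s$ form one residue class modulo $q2^{s+1}$. Let $W$ be the word read on $1,\dots,2^L-1$, and let $\Gamma$ be edgeless. Then $|\Sigma|=qL-O_q(1)$.

We claim that $\nu_w(G(W,\Gamma))\le1$. Let $A,B$ be independent sets that both contain letters, and say $B$ contains a letter $\lambda$ of the smallest level $s$ present in $A\cup B$. The residue class of $\lambda$ cuts $\mathbb Z$ into consecutive open intervals $I_i$, $i\in\mathbb Z$, each containing $2q-1$ multiples of $2^s$. Let $\Sigma_i$ be the set of letters of $A$ whose residue class meets $I_i$, so that $|\Sigma_i|\le2q-1$. The positions of each component of $A\setminus\Sigma$ lie in one $I_i$. Hence each edge of the trace of $A$ lies in some $\Sigma_i$.

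For a letter of $A$ of level $s+j$, the indices $i$ such that $\Sigma_i$ contains it form a residue class modulo $2^j$. Order $0,\dots,2^L-1$ lexicographically by their binary digits, least significant digit first. Each such class becomes an interval, so the sets $\Sigma_i$ form a path decomposition of the trace. Therefore $A$ has treewidth at most $2q<w$, which proves the claim.

The disjoint union of $k-1$ copies of $G(W,\Gamma)$ has $\nu_w<k$ and $\tau_w\ge(k-1-o(1))q\log n$.\qed

\paragraph{Proof of (c).}
Let $q=\lfloor w/11\rfloor\ge2$. Take $q^4$ disjoint cliques of $q$ letters each. Put each letter into one of $q^4$ \emph{blocks}, uniformly and independently. The \emph{excess} of a set of letters is its size minus the number of blocks it meets. By exposing the letters one by one, we see that the union of $q$ given cliques has excess at least $4q$ with probability at most
\[
\binom{q^2}{4q}q^{-8q}\le(eq/4)^{4q}q^{-8q}<q^{-4q}.
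\]
There are at most $q^{4q}$ such unions. So we can fix the blocks in such a way that every set of letters meeting at most $q$ cliques has excess less than $4q$. Let $U$ be a word listing the $q^5$ letters block by block.

Let $U_1,\dots,U_L$ be copies of $U$ on disjoint alphabets $\Sigma_1,\dots,\Sigma_L$, and let $\Gamma$ be the disjoint union of all their cliques. Let $W_0$ be empty, and obtain $W_j$ by inserting $U_j$ into every gap of $W_{j-1}$. Then $|W_L|+1=(q^5+1)^L$. The graph $G_0=G(W_L,\Gamma)$ has $Lq^5$ letters and no $K_{w+1,w+1}$ subgraph.

We claim that $\nu_w(G_0)\le2q^3+1$. Suppose that $2q^3+2$ pairwise independent sets each have treewidth at least $w$, and call their letters \emph{used}. Let $j$ be largest such that $\Sigma_j$ has a used letter, and let $\Lambda$ be the subword of $U_j$ formed by its used letters. A \emph{link} of one of the sets is a pair of consecutive letters of $\Lambda$ that both belong to this set.

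Each of the $q^4$ cliques of $\Sigma_j$ meets at most one set. Each of the $q^4-1$ boundaries between blocks is spanned by at most one link. Discard the sets containing the first and the last letter of $\Lambda$. By averaging, some remaining set $A$ meets at most $q$ cliques of $\Sigma_j$ and has at most $q$ links spanning a boundary. By the bound on the excess, $A$ has fewer than $5q$ links in all.

The used letters of $W_L$ spell copies of $\Lambda$, with at most one other letter between two successive copies. A component of $A\setminus\Sigma$ is not adjacent to the first or the last letter of $\Lambda$, nor to any other used letter outside $A$. So if it is adjacent to two or more letters of $A$, these letters are consecutive in $\Lambda$, and each is in a link of $A$. Removing the at most $10q-2$ letters in links thus turns the trace of $A$ into a subgraph of $\Gamma$. Hence $A$ has treewidth at most $(10q-2)+(q-1)+2<w$, a contradiction.

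Finally, take $\lfloor(k-1)/(3q^3)\rfloor=\Omega(k/q^3)$ disjoint copies of $G_0$. This graph has $\nu_w<k$ and $\tau_w=\Omega(kq^2L)$, while $\log n\le(6+o(1))L\log q$.\qed

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:holes}]
Wei{\ss}auer~\cite{Wei} proved that there is $w=w(\ell,t)$ such that every graph of treewidth at least $w$ contains a $K_{t,t}$ subgraph or an induced cycle of length at least $\ell$. So $\nu_w(G)<k$, and Theorem~\ref{thm:main} gives a set $X$ of the required size with $\tw(G-X)<w$. By Lemma~\ref{lem:rep} below, $(k-1)w$ further vertices meet all the long induced cycles of $G-X$.
\end{proof}

The algorithmic consequences follow as in~\cite[Section 3]{BBD}.

\begin{corollary}
For fixed $k,w,t$, the problems \textsc{Maximum Weight Independent Set}, \textsc{Minimum Dominating Set}, \textsc{Minimum Feedback Vertex Set}, \textsc{Hamiltonian Cycle} and \textsc{Minimum Coloring} can be solved in polynomial time on graphs with no $K_{t,t}$ subgraph and $\nu_w<k$. This includes the graphs of Corollary~\ref{cor:holes}.
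\end{corollary}

\begin{proof}
The first four problems, and coloring with a fixed number of colors, have algorithms running in time $2^{O(\tw)}n^{O(1)}$; see~\cite{Cyg}. The treewidth is $O(\log n)$ by Theorem~\ref{thm:main}. The chromatic number is bounded by Lemma~\ref{lem:degen}.
\end{proof}

The next two corollaries let $w$ grow. The first shows that polylogarithmic treewidth survives taking the disjoint union of two excluded induced minors.

\begin{corollary}
Fix graphs $H_1,H_2$ and integers $t,n,f\ge2$. Consider the graphs with at most $n$ vertices and no $K_{t,t}$ subgraph. Suppose that those of treewidth at least $f$ contain both $H_1$ and $H_2$ as induced minors. Then those excluding the disjoint union of $H_1$ and $H_2$ as an induced minor have treewidth $O(f\log n)+f^{O(t^4)}$.
\end{corollary}

\begin{proof}
The latter graphs satisfy $\nu_f<2$, so Theorem~\ref{thm:main} applies with $k=2$ and $w=f$.
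\end{proof}

The \emph{tree-independence number} of a graph is the least $r$ for which it has a tree decomposition in which no bag contains $r+1$ pairwise non-adjacent vertices.

\begin{corollary}
Fix $k,r,t\ge2$. The graphs with no induced $K_{t,t}$, and no $k$ independent induced subgraphs of tree-independence number greater than $r$, have polylogarithmic tree-independence number.
\end{corollary}

\begin{proof}
Let $G$ be such a graph, with clique number $\omega$. By Ramsey's theorem, $\nu_w(G)<k$ for $w=(\omega+1)^r$, and $G$ has no $K_{s,s}$ subgraph for $s=(\omega+1)^t$. Let $H$ consist of $k$ disjoint copies of the $1$-subdivision of $K_{3r+1}$. Every component of a subdivision of $H$ is $3$-colorable and has treewidth at least $3r$, so its tree-independence number exceeds $r$. Hence $G$ has no induced subdivision of $H$.

For fixed $H$, graphs with no $K_{s,s}$ subgraph and no induced subdivision of $H$ have degeneracy polynomial in $s$~\cite{GH}. So Theorem~\ref{thm:deg} gives $\tw(G)\le(\omega+1)^{O_{k,r,t}(1)}\log n$. A hereditary class whose treewidth is bounded by a polynomial in $\omega$ and $\log n$ has polylogarithmic tree-independence number~\cite{CEL}.
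\end{proof}

\section{Preliminary results}\label{sec:prel}

From now on, $k,w\ge2$ are fixed, and all constants in $O(\cdot)$ are absolute. For $d\ge1$, let $\cG_d$ be the class of $d$-degenerate graphs with $\nu_w<k$. This class is closed under induced subgraphs. Also, $\nu_w$ does not increase when we pass to an induced minor.

A \emph{connected set} is a nonempty vertex set inducing a connected subgraph, and $N(C)$ is the set of vertices outside $C$ with a neighbor in $C$. A set \emph{hits} a family if it meets each of its members.

Every graph of treewidth less than $w$ has a \emph{nice} tree decomposition with bags $\beta(x)$ of size at most $w$. This means that the tree is rooted, the root bag is empty, and each internal node has either two children with the same bag as its own, or one child whose bag differs from its own in one vertex. Let $U_x$ be the set of vertices that occur below $x$ but not in $\beta(x)$, so that $N(U_x)\subseteq\beta(x)$. At a leaf $U_x$ is empty, and at the root it is the whole vertex set. If $x$ has two children $y,y'$, then $U_x$ is the union of $U_y$ and $U_{y'}$, and these two sets are independent. If $x$ has one child $y$, then either $U_x=U_y$, or $U_x=U_y\cup\{v\}$ and $\beta(y)=\beta(x)\cup\{v\}$ for some vertex $v$.

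The first lemma adapts the classical packing argument on tree decompositions~\cite{RS} to independent sets from several families.

\begin{lemma}\label{lem:rep}
Let $\tw(F)<w$, and let $\cF_1,\dots,\cF_s$ be families of connected sets of $F$, none of which is hit by a set of at most $(s-1)w$ vertices. Then there are pairwise independent sets $C_1\in\cF_1,\dots,C_s\in\cF_s$.

In particular, a family of connected sets of $F$ with no $s$ pairwise independent members is hit by at most $(s-1)w$ vertices.
\end{lemma}

\begin{proof}
The families are nonempty, which settles the case $s=1$. For $s>1$, let $x$ be a lowest node of a nice tree decomposition such that $U_x$ contains a member $C$ of some family, say $\cF_s$. Since $C$ is connected, $x$ has a single child $y$, and $U_x\cup\beta(x)=U_y\cup\beta(y)$.

Let $C'$ be a member of any of the families that avoids $\beta(y)$. It is not contained in $U_y$, by the choice of $x$. Being connected, it is then disjoint from $U_y$, and so independent from $C$. For $i<s$, the members of $\cF_i$ avoiding $\beta(y)$ are not hit by $(s-2)w$ vertices. We conclude by induction.
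\end{proof}

Apply the lemma with $\tw(G)+1$ in place of $w$ to the connected sets of treewidth at least $w$. This shows that
\begin{equation}\label{eq:ep}
\nu_w(G)<k\quad\Longrightarrow\quad\tau_w(G)\le k(\tw(G)+1).
\end{equation}

\begin{lemma}\label{lem:split}
Let $\tw(H)<w$, and let $B_1,\dots,B_s\subseteq V(H)$ each have at least $3sw$ vertices. Then there are pairwise independent sets $B_i'\subseteq B_i$ of size $w$.
\end{lemma}

\begin{proof}
Let $x$ be a lowest node of a nice tree decomposition such that $|U_x\cap B_i|\ge w$ for some $i$. Choose $B_i'$ in $U_x\cap B_i$. By the choice of $x$, we have $|U_x\cap B_j|\le2w$ for every $j$. Deleting $U_x\cup\beta(x)$ thus removes $B_i'$, all its neighbors, and at most $3w$ vertices from each $B_j$. We conclude by induction on $s$.
\end{proof}

The next lemma is the least common ancestor closure used in protrusion decompositions~\cite{FLMS}.

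\begin{lemma}\label{lem:lca}
If $\tw(F)<w$, then every $Z\subseteq V(F)$ is contained in a set $Z'$ of size at most $2w|Z|$ such that each component of $F-Z'$ has at most $2w$ neighbors in $Z'$.
\end{lemma}

\begin{proof}
In a rooted tree decomposition with bags of size at most $w$, mark one node containing each vertex of $Z$. Close the set of marked nodes under least common ancestors. At most $2|Z|$ nodes are now marked, and each component of unmarked nodes is adjacent to at most two of them. Let $Z'$ be the union of the marked bags.
\end{proof}

We turn to the class $\cG_d$. By Tur\'an's theorem, a graph with $m$ vertices and at most $\gamma m$ edges has at least $m/(2\gamma+1)$ pairwise non-adjacent vertices. This gives the following.

\begin{lemma}\label{lem:turan}
Let $\nu_w(G)<k$. Suppose that $m$ disjoint vertex sets each have treewidth at least $w$, and that at most $\gamma m$ pairs of them are not independent. Then $m<k(2\gamma+1)$.
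\end{lemma}

\begin{corollary}\label{cor:local}
If $G\in\cG_d$ and $R\ge1$, then we can delete $O(dkR^2)$ vertices from $G$ so that every remaining subgraph on at most $R$ vertices has treewidth less than $w$.
\end{corollary}

\begin{proof}
Take a maximal family of disjoint sets of size at most $R$ and treewidth at least $w$. If it has $m$ members, their union spans at most $dRm$ edges. So $m<k(2dR+1)$, and we delete the union.
\end{proof}

We use the separator theorem of Korhonen and Lokshtanov~\cite{KL}: if a graph with $n\ge2$ vertices and $m$ edges excludes an $h$-vertex graph as an induced minor, then deleting $O(h^3\sqrt m)$ vertices leaves components with at most $2n/3$ vertices each.

\begin{lemma}\label{lem:sqrt}
Every graph $G\in\cG_d$ with $n\ge1$ vertices satisfies $\tw(G)+1\le(dkw)^{O(1)}\sqrt n$.
\end{lemma}

\begin{proof}
The graph $G$ excludes the disjoint union of $k$ copies of $K_{w+1}$ as an induced minor. Apply the separator theorem recursively. At depth $i$ the components have at most $(2/3)^idn$ edges, so the sizes of the separators are bounded by a geometric series.
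\end{proof}

The following proof is a random sparsification of the kind used to find induced subdivisions; see~\cite{KO,DGHMS}.

\begin{lemma}\label{lem:pairs}
Let $G\in\cG_d$, $b\ge d$ and $S\subseteq V(G)$. Let $\mathcal C$ be a family of pairwise independent connected sets of $G-S$, each with at most $b$ neighbors in $S$. Then only $O(bk^2w^2)\,|S|$ pairs of vertices of $S$ are contained in $N(C)$ for some $C\in\mathcal C$.
\end{lemma}

\begin{proof}
At most $d|S|$ of these pairs are edges of $G$. Let $E$ be the set of the other pairs, and for $uv\in E$ fix $C_{uv}\in\mathcal C$ adjacent to both $u$ and $v$. Orient $G[S]$ with out-degrees at most $d$. Put each vertex of $S$ in a set $Q$ independently with probability $\theta=1/(6b)$.

Say that $uv\in E$ \emph{survives} if $u,v\in Q$ and no other vertex of $Q$ is a neighbor of $C_{uv}$ or an out-neighbor of $u$ or $v$. This has probability at least $\theta^2(1-3b\theta)=\theta^2/2$. Let $H$ be the graph formed by the surviving pairs. Its vertices are pairwise non-adjacent in $G$. For $uv\in E(H)$, the only neighbors of $C_{uv}$ in $V(H)$ are $u$ and $v$. Hence the $1$-subdivision of $H$ is an induced minor of $G$.

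Disjoint subgraphs of $H$ become independent in the $1$-subdivision, so $H$ has no $K_{k(w+1)}$ minor. Graphs with no $K_h$ minor have average degree $O(h\sqrt{\log h})$~\cite{Kos,Tho}, and thus $|E(H)|=O(k^2w^2)|Q|$. Taking expectations gives $|E|\theta^2/2=O(k^2w^2)\theta|S|$.
\end{proof}

A \emph{$b$-skeleton} of $G$ is a set $S\subseteq V(G)$ such that every component of $G-S$ has treewidth less than $w$ and at most $b$ neighbors in $S$. A graph with a small skeleton can be compressed.

\begin{lemma}\label{lem:compress}
Let $G\in\cG_d$ have a nonempty $b$-skeleton $S$, where $b\ge d$. Then there is $G'\in\cG_b$ with $O(bk^2w^2)\,|S|$ vertices such that $\tau_w(G)\le k(b+w)(\tw(G')+1)$.
\end{lemma}

\begin{proof}
For each pair of vertices of $S$ adjacent to a common component of $G-S$, select one such component. Let $G'$ be obtained by contracting each selected component to a vertex and deleting the other components. It is a $b$-degenerate induced minor of $G$, so $G'\in\cG_b$. Lemma~\ref{lem:pairs} bounds its number of vertices.

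In an optimal tree decomposition of $G'$, replace each contracted vertex by its neighbors. We obtain a tree decomposition of $G[S]$ with bags of size at most $b(\tw(G')+1)$. For every component $C$ of $G-S$, any two vertices of $N(C)$ share a bag. By the Helly property of subtrees, some bag contains $N(C)$. Attach to this bag an optimal tree decomposition of $G[C]$, with $N(C)$ added to all its bags. This shows that $\tw(G)+1\le(b+w)(\tw(G')+1)$, and~\eqref{eq:ep} concludes.
\end{proof}

\section{Logarithmic treewidth, scale by scale}\label{sec:scales}

We will prove the following form of the main result.

\begin{theorem}\label{thm:deg}
If $G\in\cG_d$ has maximum degree at most $\Delta$, where $\Delta\ge2$, then
\[
\tau_w(G)\le\min\Bigl\{\frac{96\,kw^2}{\log w},\ 384\,k^2w\Bigr\}\log\Delta+(dkw)^{O(1)}.
\]
\end{theorem}

Theorem~\ref{thm:main} follows from it and the next lemma.

\begin{lemma}\label{lem:degen}
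A graph with $\nu_w<k$ and no $K_{t,t}$ subgraph is $(kw)^{O(t^4)}$-degenerate.
\end{lemma}

\begin{proof}
Du, Gir\~ao, Hunter, McCarty and Scott~\cite[Corollary 1.6]{DGHMS} proved that, for an absolute constant $c$, every graph with no $K_{t,t}$ subgraph and average degree at least $h^{ct^3}$ contains an induced subdivision of $K_h$. Take $h=s^{2t}$ with $s=k(w+1)$. As there is no $K_{2t}$, Ramsey's theorem gives $s$ pairwise non-adjacent branch vertices in such a subdivision. Splitting them into $k$ groups gives $k$ independent subdivisions of $K_{w+1}$, which is impossible. So every induced subgraph has average degree less than $h^{ct^3}$.
\end{proof}

The logarithm comes from the following lemma. Its condition (ii) describes one change of scale.

\begin{lemma}\label{lem:scales}
Let $M\subseteq V(G)$ be such that $F=G-M$ has treewidth less than $w$. Let $a\ge1$, $\rho\ge2$ and $J\ge0$ be integers with $|N(M)|\le\rho^J$. Suppose that the following hold for some $y$ and $z$.
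\begin{enumerate}[label=(\roman*),nosep]
\item At most $z$ vertices of $F$ have more than $a$ neighbors in $M$.
\item For every $L\subseteq M$, there are $Y\subseteq L$ and $Z\subseteq V(F)$, with $|Y|\le y$ and $|Z|\le z$, such that every connected set of $F-Z$ with at most $2\rho a$ neighbors in $L$ has at most $a$ neighbors in $L\setminus Y$.
\end{enumerate}
Then there is a set $Y^*$ of at most $Jy$ vertices such that $G-Y^*$ has an $(a+2w)$-skeleton of size at most $|M|+2w(J+1)z$.
\end{lemma}

\begin{proof}
Call the vertices of $N(M)$ \emph{marked}. Let $L_0=M$, and let $Z_0$ be the set of vertices described in (i). Given $L_j$ and $Z_j$, apply (ii) to $L_j$, and set $L_{j+1}=L_j\setminus Y$ and $Z_{j+1}=Z_j\cup Z$. We show by induction that
\begin{center}
every connected set of $F-Z_j$ with at most $\rho^j$ marked vertices\\ has at most $a$ neighbors in $L_j$.
\end{center}
This is clear for sets with at most one marked vertex, and so for $j=0$.

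Let $C$ be a connected set of $F-Z_{j+1}$ with $m$ marked vertices, where $2\le m\le\rho^{j+1}$. Take a tree in $F[C]$ that contains these vertices and has only marked leaves. Its unmarked vertices have degree at least $2$, so the degrees of its marked vertices sum to at most $2m-2$. A closed walk around the tree therefore makes fewer than $2\rho^{j+1}$ visits to marked vertices. Cut it into at most $2\rho$ subwalks, each making at most $\rho^j$ such visits. By induction, each subwalk has at most $a$ neighbors in $L_j$. Together they cover the marked vertices of $C$, so $C$ has at most $2\rho a$ neighbors in $L_j$. By (ii), it has at most $a$ neighbors in $L_{j+1}$, as required.

In particular, every component of $F-Z_J$ has at most $a$ neighbors in $L_J$. Let $Z'\supseteq Z_J$ be given by Lemma~\ref{lem:lca}, and let $Y^*=M\setminus L_J$. Then $L_J\cup Z'$ is the required skeleton of $G-Y^*$.
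\end{proof}

\section{A first logarithmic bound}\label{sec:crude}

In this section and the next, we write $p=dkw$.

\begin{proposition}\label{prop:crude}
If $G\in\cG_d$ has at most $n$ vertices, where $n\ge2$, then $\tau_w(G)\le p^{O(1)}\log n$.
\end{proposition}

The proof sorts pairs of vertices of $M$ by how many ways they can be joined through $G-M$. Nguyen, Scott and Seymour~\cite{NSS} use such multiplicities for pairs in a feedback vertex set. The last step, which compares $|M|$ with $\sqrt{|M|}$, is in the spirit of Erd\H{o}s--P\'osa theorems for minor-closed classes~\cite{FST}.

\begin{proof}
Let $M$ be a set of size $\tau_w(G)$ such that $F=G-M$ has treewidth less than $w$. We may assume that $M\neq\emptyset$. We apply Lemma~\ref{lem:scales} with $a=d+w$, $\rho=2$ and $J=\lceil\log n\rceil$.

If $m$ vertices of $F$ have more than $d$ neighbors in $M$, then $(d+1)m\le d(m+|M|)$, so $m\le d|M|$. Thus (i) holds whenever $z\ge d|M|$.

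\begin{claim}
Condition (ii) holds with $y=p^{O(1)}$ and $z=p^{O(1)}|M|$.
\end{claim}

\begin{proof}
Fix $L\subseteq M$, and set
\[
\gamma=d(w+1)+4a\binom{w+1}2,\qquad T=k(2\gamma+1),\qquad s=T\binom{w+1}2.
\]
Call a connected set of $F$ \emph{small} if it has at most $4a$ neighbors in $L$. For distinct $u,v\in L$, let $\cF_{uv}$ be the family of small sets adjacent to both $u$ and $v$. The pair $uv$ is \emph{light} if $\cF_{uv}$ is hit by at most $sw$ vertices, and \emph{heavy} otherwise.

Let $\cF$ be the union of the families $\cF_{uv}$ over all light pairs. Consider pairwise independent members of $\cF$. By Lemma~\ref{lem:pairs} with $S=L$ and $b=4a$, their neighborhoods contain at most $p^{O(1)}|M|$ pairs of $L$. Each light pair accounts for at most $sw$ of these members, so there are at most $p^{O(1)}|M|$ members. By Lemma~\ref{lem:rep}, $\cF$ is hit by a set $Z$ of size $p^{O(1)}|M|$. Now any two neighbors in $L$ of a small set of $F-Z$ form a heavy pair.

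Take a maximal family of disjoint sets $A_1,\dots,A_m\subseteq L$ of size $w+1$ in which all pairs are heavy, and let $Y$ be their union. By maximality, every small set of $F-Z$ has at most $w\le a$ neighbors in $L\setminus Y$. It remains to show that $m<T$.

Suppose that $m\ge T$. By Lemma~\ref{lem:rep}, we can choose pairwise independent sets $C_{uv}\in\cF_{uv}$ for the $s$ pairs $uv$ lying within one of $A_1,\dots,A_T$. Let $V_i$ be the union of $A_i$ and the sets $C_{uv}$ with $u,v\in A_i$. The sets $V_i$ are disjoint, and each has a $K_{w+1}$ minor. An edge between $V_i$ and $V_j$ either lies within $A_1\cup\dots\cup A_T$, or joins some $C_{uv}$ to a vertex of $L$. There are at most $d(w+1)T$ edges of the first kind, and each $C_{uv}$ has at most $4a$ neighbors in $L$. So at most $\gamma T$ pairs $V_i,V_j$ are not independent, contradicting Lemma~\ref{lem:turan}.\cqed
\end{proof}

Lemma~\ref{lem:scales} now gives a set $Y^*$ of size $p^{O(1)}\log n$ such that $G-Y^*$ has a $(d+3w)$-skeleton of size $p^{O(1)}|M|\log n$. By Lemmas~\ref{lem:compress} and~\ref{lem:sqrt}, there is $P=p^{O(1)}$ such that
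\[
|M|=\tau_w(G)\le|Y^*|+\tau_w(G-Y^*)\le P\log n+P\sqrt{|M|\log n}.
\]
(If the skeleton is empty, then $\tau_w(G-Y^*)=0$.) The last term is at most $(|M|+P^2\log n)/2$, so $|M|\le(2P+P^2)\log n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:deg}}\label{sec:proof}

Proposition~\ref{prop:crude} lets us afford a skeleton of size $|M|^{p^{O(1)}}$. We can therefore classify connected sets by their whole neighborhood in $L$, and not only by pairs. We prove the two bounds of the theorem together, with the following parameters.
\[
\begin{array}{c|cccc|c}
 & a & \rho & \kappa & T=8\kappa k & aT/\log\rho\\\hline
\text{Case I} & 2w & w & 3w & 24kw & 48\,kw^2/\log w\\
\text{Case II} & 6kw & 2 & 4 & 32k & 192\,k^2w
\end{array}
\]
In both cases, our goal is
\begin{equation}\label{eq:goal}
\tau_w(G)\le\frac{2aT}{\log\rho}\log\Delta+p^{O(1)}.
\end{equation}
By Corollary~\ref{cor:local}, at the cost of deleting $p^{O(1)}$ vertices, we may assume that
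\begin{equation}\label{eq:local}
\text{every subgraph of $G$ on at most $aT$ vertices has treewidth less than $w$.}
\end{equation}

Let $M$ be a set of size $\tau_w(G)$ such that $F=G-M$ has treewidth less than $w$. We may assume that $|M|\ge\max\{2,\log\Delta\}$, since otherwise~\eqref{eq:goal} holds. We apply Lemma~\ref{lem:scales} with
\[
y=aT,\qquad z=kw^2(|M|+1)^{2\rho a},\qquad J=\Bigl\lceil\frac{\log(\Delta|M|)}{\log\rho}\Bigr\rceil .
\]
Note that $|N(M)|\le\Delta|M|\le\rho^J$ and $J\le3|M|$. By~\eqref{eq:local}, $G$ has no $K_{w,w}$ subgraph. So at most $(w-1)\binom{|M|}{w}\le z$ vertices of $F$ have $w$ or more neighbors in $M$, and (i) holds.

To verify (ii), we use the following selection step.

\begin{claim}\label{cl:select}
Let $A_1,\dots,A_T\subseteq M$ have size at most $2\rho a$, and let $B_i\subseteq A_i$ be pairwise disjoint sets of size $a$. Then there are a set $K$ of $k$ indices and pairwise independent sets $D_i\subseteq B_i$ of size $w$, for $i\in K$, such that $D_i\cap A_j=\emptyset$ for all distinct $i,j\in K$.
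\end{claim}

\begin{proof}
By~\eqref{eq:local}, the graph $H=G[B_1\cup\dots\cup B_T]$ has treewidth less than $w$. Orient it with out-degrees less than $w$. A \emph{conflict} is a triple $(i,v,j)$, with $i\neq j$ and $v\in B_i$, such that
\begin{itemize}[nosep]
\item $v\in A_j$, or
\item we are in Case I and $v$ has an out-neighbor in $B_j$.
\end{itemize}
There are at most $2\rho aT$ conflicts of the first kind and at most $waT$ of the second. In both cases, the total is at most $\kappa aT$.

Put each index in a set $I$ independently with probability $\theta=1/(4\kappa)$. A conflict $(i,v,j)$ is \emph{active} if $i,j\in I$. The expected size of $I$ is $\theta T=2k$, and the expected number of active conflicts is at most $\theta^2\kappa aT=ak/2$. Call $i\in I$ \emph{bad} if more than $a/2$ active conflicts have first entry $i$. The expected number of bad indices is at most $k$. So, in some outcome, $I$ contains a set $K$ of $k$ indices that are not bad.

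For $i\in K$, let $B_i'$ be the set of vertices of $B_i$ that occur in no active conflict. Then $|B_i'|\ge a/2$, and $B_i'\cap A_j=\emptyset$ for all $j\in K\setminus\{i\}$. In Case I we have $a/2=w$, and the sets $B_i'$ are pairwise independent, since an edge between two of them would give an active conflict. In Case II we have $a/2=3kw$, and we apply Lemma~\ref{lem:split} in $H$.\cqed
\end{proof}

\begin{claim}
Condition (ii) of Lemma~\ref{lem:scales} holds.
\end{claim}

\begin{proof}
Fix $L\subseteq M$. For each $A\subseteq L$ with $|A|\le2\rho a$, let $\cF_A$ be the family of connected sets $C$ of $F$ with $N(C)\cap L=A$. Call $A$ \emph{light} if $\cF_A$ is hit by at most $kw^2$ vertices, and \emph{heavy} otherwise. Choose such a hitting set for each light $A$, and let $Z$ be their union. Then $|Z|\le z$. Moreover, $N(C)\cap L$ is heavy for every connected set $C$ of $F-Z$ with at most $2\rho a$ neighbors in $L$.

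We choose sets greedily. As long as some heavy set $A_i$ has more than $a$ vertices outside $B_1\cup\dots\cup B_{i-1}$, let $B_i$ consist of $a$ of these vertices. If this process stops after fewer than $T$ steps, then the union $Y$ of the sets $B_i$ satisfies (ii), and we are done.

Otherwise, apply Claim~\ref{cl:select} to the first $T$ steps, obtaining $K$ and the sets $D_i$. Apply Lemma~\ref{lem:rep} to the $kw$ families obtained by listing $\cF_{A_i}$ exactly $w$ times for each $i\in K$. We get pairwise independent sets $C_{i,1},\dots,C_{i,w}\in\cF_{A_i}$, for $i\in K$. Let
\[
V_i=D_i\cup C_{i,1}\cup\dots\cup C_{i,w}.
\]
Each $C_{i,r}$ is adjacent to every vertex of $D_i$. So $V_i$ has a $K_{w,w}$ minor, and its treewidth is at least $w$. For distinct $i,j\in K$, the set $C_{j,r}$ has no neighbor in $D_i$, because its neighborhood in $L$ is $A_j$. Hence the $k$ sets $V_i$ are pairwise independent, contradicting $\nu_w(G)<k$.\cqed
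\end{proof}

Lemma~\ref{lem:scales} now provides a set $Y^*$ with
\[
|Y^*|\le JaT\le\frac{aT}{\log\rho}\log\Delta+aT(\log|M|+1),
\]
such that $G-Y^*$ has an $(a+2w)$-skeleton of size at most $|M|+2w(3|M|+1)z\le|M|^{p^{O(1)}}$. If this skeleton is empty, then $\tau_w(G-Y^*)=0$. Otherwise, Lemma~\ref{lem:compress} with $b=d+a+2w$ gives a graph $G'\in\cG_b$ with at most $|M|^{p^{O(1)}}$ vertices and $\tau_w(G-Y^*)\le p^{O(1)}(\tw(G')+1)$. By Proposition~\ref{prop:crude},
\[
\tw(G')+1\le\tau_w(G')+w\le p^{O(1)}\log|M|.
\]
Consequently, for some $P=p^{O(1)}$,
\[
|M|\le|Y^*|+\tau_w(G-Y^*)\le\frac{aT}{\log\rho}\log\Delta+P\log|M|.
\]
Since $P\log|M|\le2P\sqrt{|M|}\le|M|/2+2P^2$, we obtain~\eqref{eq:goal}. This proves Theorem~\ref{thm:deg}, and with it Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}\small

\bibitem{AGHK} J.~Ahn, J.~P.~Gollin, T.~Huynh, and O.~Kwon. A coarse Erd\H{o}s--P\'osa theorem. arXiv:2407.05883.

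\bibitem{ACHS} B.~Alecu, M.~Chudnovsky, S.~Hajebi, and S.~Spirkl. Induced subgraphs and tree decompositions IX. Grid theorem for perforated graphs. arXiv:2305.15615.

\bibitem{BBD} M.~Bonamy, \'E.~Bonnet, H.~D\'epr\'es, L.~Esperet, C.~Geniet, C.~Hilaire, S.~Thomass\'e, and A.~Wesolek. Sparse graphs with bounded induced cycle packing number have logarithmic treewidth. \emph{J. Combin. Theory Ser. B} 167, 2024. arXiv:2206.00594.

\bibitem{BCMPR} \'E.~Bonnet, J.~Czy\.zewska, T.~Masa\v{r}\'ik, M.~Pilipczuk, and P.~Rz\k{a}\.zewski. QPTAS for MWIS and finding large sparse induced subgraphs in graphs with few independent long holes. arXiv:2602.18317.

\bibitem{BHKM} \'E.~Bonnet, J.~Hodor, T.~Korhonen, and T.~Masa\v{r}\'ik. Treewidth is polynomial in maximum degree on weakly sparse graphs excluding a planar induced minor. Preprint, 2023.

\bibitem{CC} C.~Chekuri and J.~Chuzhoy. Large-treewidth graph decompositions and applications. In \emph{STOC 2013}.

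\bibitem{CEL} M.~Chudnovsky, Ajaykrishnan~E~S, and D.~Lokshtanov. (Treewidth, clique)-boundedness and poly-logarithmic tree-independence. arXiv:2510.15074.

\bibitem{CHS} M.~Chudnovsky, S.~Hajebi, and S.~Spirkl. Induced subgraphs and tree decompositions XVII. Anticomplete sets of large treewidth. arXiv:2411.11842.

\bibitem{Cyg} M.~Cygan, F.~V.~Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{CMPRR} J.~Czy\.zewska, T.~Masa\v{r}\'ik, M.~Pilipczuk, A.~Reinald, and P.~Rz\k{a}\.zewski. Induced Erd\H{o}s--P\'osa property for long holes, long thetas, and beyond. arXiv:2607.07697.

\bibitem{DGHMS} X.~Du, A.~Gir\~ao, Z.~Hunter, R.~McCarty, and A.~Scott. Induced $C_4$-free subgraphs with large average degree. arXiv:2307.08361.

\bibitem{FLMS} F.~V.~Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh. Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT algorithms. In \emph{FOCS 2012}.

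\bibitem{FST} F.~V.~Fomin, S.~Saurabh, and D.~M.~Thilikos. Strengthening Erd\H{o}s--P\'osa property for minor-closed graph classes. \emph{J. Graph Theory} 66, 2011.

\bibitem{GH} A.~Gir\~ao and Z.~Hunter. Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree. arXiv:2310.18452.

\bibitem{Kor} T.~Korhonen. Grid induced minor theorem for graphs of small degree. \emph{J. Combin. Theory Ser. B} 160, 2023.

\bibitem{KL} T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs: separator theorem, subexponential algorithms, and improved hardness of recognition. In \emph{SODA 2024}.

\bibitem{Kos} A.~V.~Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica} 4, 1984.

\bibitem{KO} D.~K\"uhn and D.~Osthus. Induced subdivisions in $K_{s,s}$-free graphs of large average degree. \emph{Combinatorica} 24, 2004.

\bibitem{NSS} T.~Nguyen, A.~Scott, and P.~Seymour. Induced paths in graphs without anticomplete cycles. \emph{J. Combin. Theory Ser. B} 164, 2024.

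\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41, 1986.

\bibitem{Tho} A.~Thomason. An extremal function for contractions of graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 95, 1984.

\bibitem{Wei} D.~Wei{\ss}auer. In absence of long chordless cycles, large tree-width becomes a local phenomenon. \emph{J. Combin. Theory Ser. B} 139, 2019.

\end{thebibliography}
\end{document}
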